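\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nZ}[1]{\|#1\|_{\mathbb{Z}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{defn}{Definition}

\title{Planar sets with Lipschitz truncated Radon transforms in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of Cs\"ornyei by constructing a non-empty bounded open set in the plane whose truncated Radon transforms are Lipschitz for every direction and every truncation. The full Radon transform of this set is $C^\infty$ in every direction. We also prove that Lipschitz cannot be improved to $C^1$, that the Lipschitz constant is never an integrable function of the direction, and that bounded open sets with smooth X-ray transform in every direction exist in all dimensions.
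\end{abstract}

\section{Introduction}

The subject of this paper is the regularity of the length in which a planar set meets a moving line segment. For $\omega\in\mathbb{S}^1$ let $\omega^\perp$ be the anticlockwise rotation of $\omega$ by $\pi/2$. Given $-\infty\le a<b\le\infty$, the truncated Radon transform of a function $f$ on $\R^2$ is
\begin{equation}\label{eq,trunc}
R^{a,b}_\omega f(t)=\int_a^b f(t\omega+s\omega^\perp)\dd s,\qquad t\in\R,
\end{equation}
and the usual Radon transform is $R_\omega=R_\omega^{-\infty,\infty}$. We are interested in the characteristic function $f=\chi_E$ of a set with $0<|E|<\infty$. For familiar sets the transform is singular at lines tangent to the boundary: a curved arc produces a square root singularity and a straight edge produces a jump.

Cs\"ornyei asked whether there is a measurable set $E$ with $0<|E|<\infty$ such that $R^{a,b}_\omega\chi_E$ is Lipschitz for every $\omega$ and all real $a<b$. The question is recorded as an open problem by Azzam, Hickman and Li \cite{AHL}. Its difficulty is that it is local. A singularity coming from one piece of the boundary cannot be cancelled by a distant piece, because a truncation separates the two.

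A good deal is known if one does not insist on every direction. Gutmann, Kemperman, Reeds and Shepp \cite{GKRS} show that, in any finite set of directions, a density with values in $[0,1]$ has the same projections as some characteristic function. In particular finitely many projections of a set can be smooth. Elekes, Keleti and M\'ath\'e \cite{EKM} prove under mild conditions that the Radon transform of a set is absolutely continuous in almost every direction. They also give a bounded planar set for which it is continuous in no direction.

The closest work is \cite{AHL}, which treats the untruncated problem. Its authors arrange infinitely many triangles so that the jumps from their edges cancel, and obtain an unbounded set for which $R_\omega\chi_E$ is Lipschitz for every $\omega$. They note that this gives no direct progress on Cs\"ornyei's question. They also prove that the Lipschitz constant of $R_\omega\chi_E$ does not belong to $L^2(\mathbb{S}^1)$, provided the measure of $\{t:R_\omega\chi_{\overline E}(t)\ne0\}$ is bounded in $\omega$. The present paper goes further in three ways.
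\begin{enumerate}
\item We answer Cs\"ornyei's question in the affirmative. The set is bounded and open, and its untruncated transform is $C^\infty$ in every direction.
\item We show that no set has $C^1$ truncated transforms in two non-parallel directions. We also replace $L^2$ by the optimal $L^1$ in the negative result of \cite{AHL} and remove its extra hypothesis.
\item In every dimension we construct bounded open sets all of whose X-ray and $k$-plane transforms are $C^\infty$.
\end{enumerate}
Our sets are limits of smooth functions with values in $[0,1]$ to which faster and faster oscillations are added. Nazarov and Olevskii \cite{NO} used an iteration of this kind to build characteristic functions with thin spectrum (see also \cite{KP}), and replacing an intermediate value by fine layers of two extreme values is the classical device of lamination \cite{Muller}. The new ingredient is a way to cancel the large terms which the layers produce at the ends of a segment.

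Section \ref{sec,def} collects definitions and notation. Section \ref{sec,main} states the main result, Theorem \ref{thm,main}, and proves it in subsections \ref{sub,layers}--\ref{sub,limit}. Section \ref{sec,limits} contains the two negative results and Section \ref{sec,higher} treats higher dimensions. The last section lists some remaining questions.

\section{Definitions and Notation}\label{sec,def}

\subsection{Preliminaries}

We first describe the objects which are updated at each stage of the construction. The open unit disc is denoted by $\D$, and $\nZ{y}$ is the distance from $y\in\R$ to the nearest integer.

\begin{defn}{\bf(Admissible function)}
The transition set of a continuous function $f:\R^d\to[0,1]$ is $V(f)=\{x:0<f(x)<1\}$. A function $f\in C_c^\infty(\D)$ with values in $[0,1]$ is admissible if $\partial V(f)$ meets every line in a finite set.
\end{defn}

\begin{defn}{\bf(Grid)}
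A grid is a finite union $\Gamma$ of circles, one of which is $\partial\D$. Its cells are the finitely many connected components of $\D\setminus\Gamma$.
\end{defn}

Any grid can be enlarged so that its cells have diameter at most a given $r>0$. It suffices to add the boundaries of finitely many open discs of diameter $r$ which cover $\overline\D$.

\begin{defn}{\bf(Marking)}
A marking is a triple $(\Gamma,\beta,\sigma)$ consisting of a grid $\Gamma$, a function $\beta:\D\setminus\Gamma\to\R$ which is constant on each cell, and a number $\sigma>0$ such that $|\beta|+\sigma\le1/2$.
\end{defn}

The value of $\beta$ on a cell will be the angle of the normal to the layers placed in that cell. The layers themselves are described by the next two definitions.

\begin{defn}{\bf(Profile)}
A profile is a smooth function $G(x,\tau)$ on $\R^d\times\R$ which vanishes for $|x|\ge1$ and is $1$-periodic with mean zero in $\tau$. For $\xi\in\R^d$ we put $G^\xi(x)=G(x,\xi\cdot x)$. We write $\partial_\tau^{-1}G$ for the unique profile whose $\tau$-derivative is $G$.
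\end{defn}

\begin{defn}{\bf(Layer function)}
For $0<\eta<1/2$ fix a smooth function $\Theta_\eta$ on $\R$ which satisfies $\Theta_\eta(y+1)=\Theta_\eta(y)+1$, vanishes on $[\eta,1-\eta]$ and is strictly increasing on $[-\eta,\eta]$. The layer function is
\[
\Psi_\eta(u,y)=\Theta_\eta(y+u)-\Theta_\eta(y),\qquad 0\le u\le1,\quad y\in\R.
\]
\end{defn}

The function $\Psi_\eta(u,\cdot)$ takes values in $[0,1]$ and is $1$-periodic with mean $u$. It is identically $u$ if $u\in\{0,1\}$. If $0<u<1$, then
\begin{equation}\label{eq,pure}
\Psi_\eta(u,y)\in\{0,1\}\quad\Longleftrightarrow\quad \nZ{y}\ge\eta\ \text{ and }\ \nZ{y+u}\ge\eta .
\end{equation}
Indeed, the left side says that $\Theta_\eta$ is constant on $[y,y+u]$ or on $[y+u,y+1]$, which implies the right side. Conversely, the right side makes both values of $\Theta_\eta$ integers.

\subsection{Notation}

For a Borel set $A\subset\R^d$ we write
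\[
|A|_*=\sup_L\mathcal{H}^1(A\cap L),
\]
where $L$ ranges over all lines. In the plane, directions are parametrised by
\[
\omega(\alpha)=(\cos\alpha,\sin\alpha),\qquad \omega^\perp(\alpha)=(-\sin\alpha,\cos\alpha),
\]
and we abbreviate $R^{a,b}_{\omega(\alpha)}$ to $R^{a,b}_\alpha$. Since $R^{a,b}_{-\omega}f(t)=R^{-b,-a}_\omega f(-t)$, we always take $|\alpha|\le\pi/2$. For $g\in C_c^\infty(\R^2)$ let
\[
H_\alpha g(x)=\int_{-\infty}^0g(x+s\omega^\perp(\alpha))\dd s,\qquad D_\alpha g=\omega(\alpha)\cdot\nabla H_\alpha g .
\]
Then
\begin{equation}\label{eq,D}
\partial_tR_\alpha^{-\infty,b}g(t)=D_\alpha g\big(t\omega(\alpha)+b\omega^\perp(\alpha)\big).
\end{equation}
Thus the Lipschitz constant of $R_\alpha^{-\infty,b}g$ is the supremum of $|D_\alpha g|$ on the line $\{x:x\cdot\omega^\perp(\alpha)=b\}$ at which the integration stops. We call this line a \emph{screen} and identify it with the pair $(\alpha,b)$. The screen through $x$ with angle $\alpha$ is
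\[
S(x,\alpha)=\big(\alpha,\ x\cdot\omega^\perp(\alpha)\big).
\]
Distances between screens are measured in the maximum norm, so that
\begin{equation}\label{eq,screens}
\dist\big(S(x,\alpha),S(x,\alpha')\big)\le\max(1,|x|)\,|\alpha-\alpha'|.
\end{equation}

\begin{defn}{\bf($B,\Omega,\Sigma,U$)}
For a marking $(\Gamma,\beta,\sigma)$, let $B$ be the finite set of values of $\beta$, and let $\Sigma$ be the closure of $\{S(x,\beta(x)):x\in\D\setminus\Gamma\}$. We put
\[
\Omega=\{\alpha:\dist(\alpha,B)<\sigma\},\qquad U=\{(\alpha,b):\dist((\alpha,b),\Sigma)<\sigma\}.
\]
If the marking carries a prime or an index, then so do these four sets.
\end{defn}

By \eqref{eq,screens},
\begin{equation}\label{eq,away}
x\in\D\setminus\Gamma\ \text{ and }\ S(x,\alpha)\notin U\quad\Longrightarrow\quad|\beta(x)-\alpha|\ge\sigma .
\end{equation}

\section{Main Theorem}\label{sec,main}

The following theorem answers Cs\"ornyei's question. Its proof occupies the rest of the section.

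\begin{theorem}\label{thm,main}
Let $K\subset O\subset\R^2$, where $K$ is compact and non-empty and $O$ is open. There is a bounded open set $E$, with $K\subset E\subset O$ and $|\partial E|_*=0$, which has the following properties.
\begin{enumerate}
\item[(i)] For every $\omega\in\mathbb{S}^1$ and all $-\infty\le a<b\le\infty$, the function $R^{a,b}_\omega\chi_E$ is Lipschitz on $\R$.
\item[(ii)] For every $\omega\in\mathbb{S}^1$, the function $R_\omega\chi_E$ belongs to $C_c^\infty(\R)$.
\item[(iii)] There is a compact set $Z\subset\mathbb{S}^1$ of Hausdorff dimension zero such that the Lipschitz constants in (i) are bounded, uniformly in $a$ and $b$, on each compact subset of $\mathbb{S}^1\setminus Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
See subsection \ref{sub,limit}.
\end{proof}

\begin{remark}
The conclusions concern the integrals \eqref{eq,trunc} at every $t$, with no modification on a null set. Since $|\partial E|_*=0$, they also hold for the compact set $\overline E$. By the freedom in $K$ and $O$, every set of finite measure can be approximated in measure by sets with these properties.
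\end{remark}

\begin{remark}
The proof is organised around one formula. If $g$ oscillates rapidly in the direction $\omega(\theta)$, then $D_\alpha g$ is approximately $\cot(\theta-\alpha)g$ for $\alpha\neq\theta$. We make the angles used at each point converge quickly, so that on most screens these terms can be summed by parts. This fails on a screen whose angle equals the limiting angle at one of its points, since the cotangents are then unbounded. On such screens we cancel the terms by adding small corrections. A single correction serves all nearby parallel screens on which the oscillations have nearly the same phases, and so few corrections are needed.
\end{remark}

\subsection{Behaviour of thin layers}\label{sub,layers}

This subsection has three lemmas. Lemma \ref{lem,osc} describes the transforms of a rapidly oscillating function. Lemmas \ref{lem,convex} and \ref{lem,laminate} show that slightly curved layers make the transition set short on every line.

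\begin{lemma}\label{lem,osc}
Let $G$ be a profile on $\R^d\times\R$, let $v$ be a unit vector, and suppose that $\mu=|v\cdot\xi|\ge1$. For every multi-index $\kappa$ and every $N\in\mathbb{N}$,
\begin{equation}\label{eq,full}
\Big|\partial_x^\kappa\int_\R G^\xi(x+sv)\dd s\Big|\le C|\xi|^{|\kappa|}\mu^{-N}.
\end{equation}
If $d=2$ and $v=\omega^\perp(\alpha)$, then also
\begin{equation}\label{eq,half}
\Big|D_\alpha G^\xi-\frac{\omega(\alpha)\cdot\xi}{v\cdot\xi}\,G^\xi\Big|\le C|\xi|\mu^{-2}.
\end{equation}
The constants depend only on $d$, $\kappa$, $N$ and bounds for finitely many derivatives of $G$.
\end{lemma}

\begin{proof}
With $F=\partial_\tau^{-1}G$, the chain rule gives
\begin{equation}\label{eq,parts}
G^\xi=\frac{1}{v\cdot\xi}\Big(v\cdot\nabla(F^\xi)-(v\cdot\nabla_xF)^\xi\Big),
\end{equation}
and $v\cdot\nabla_xF$ is again a profile. The first term integrates to zero over a line parallel to $v$. Using \eqref{eq,parts} $N$ times and then differentiating under the integral proves \eqref{eq,full}.

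Integrating \eqref{eq,parts} over a half-line shows that $H_\alpha G^\xi=O(\mu^{-1})$ for every profile. Applying this bound to the last term of \eqref{eq,parts} improves it to
\[
H_\alpha G^\xi=(v\cdot\xi)^{-1}F^\xi+O(\mu^{-2}).
\]
Now, with $\omega=\omega(\alpha)$,
\[
D_\alpha G^\xi=(\omega\cdot\xi)H_\alpha(\partial_\tau G)^\xi+H_\alpha(\omega\cdot\nabla_xG)^\xi .
\]
We use the improved formula for the first term and the simple bound for the second. Since $\mu\le|\xi|$, this gives \eqref{eq,half}.
\end{proof}

\begin{lemma}\label{lem,convex}
Let $I$ be a compact interval of length at most $2$, let $\varphi\in C^2(I)$ satisfy $\varphi''\ge1$, and let $0<\eta<1/2$. Then $|\{t\in I:\nZ{\varphi(t)}\le\eta\}|\le18\sqrt\eta$.
\end{lemma}

\begin{proof}
The set where $|\varphi'|\le\sqrt\eta$ has length at most $2\sqrt\eta$. On the interval where $\varphi'\ge\sqrt\eta$ substitute $y=\varphi(t)\in[y_0,y_1]$. The density $p(y)=\mathrm{d}t/\mathrm{d}y$, extended by zero for $y>y_1$, is non-increasing on $[y_0,\infty)$. It satisfies $p\le\eta^{-1/2}$ and $\int p\le2$. If $k$ is an integer with $k-\eta-1\ge y_0$, then
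\[
\int_{k-\eta}^{k+\eta}p\le2\eta\int_{k-\eta-1}^{k-\eta}p,
\]
so these integers contribute at most $4\eta$ in total. At most two other intervals $[k-\eta,k+\eta]$ meet $[y_0,\infty)$, and each contributes at most $2\sqrt\eta$. The sum is at most $8\sqrt\eta$. The interval where $\varphi'\le-\sqrt\eta$ is treated by reflection.
\end{proof}

\begin{lemma}\label{lem,laminate}
Let $f$ be admissible, let $\Gamma$ be a grid and let $\sigma>0$. There are disjoint connected open sets $Q_1,\dots,Q_m\subset\D\setminus\Gamma$ of diameter at most $\sigma/8$ with $\overline{Q_i}\subset V(f)$, compact sets $X_i\subset Q_i$, and profiles $G_i$ vanishing for $x\notin X_i$, with the following property. For all $\xi_1,\dots,\xi_m\in\R^2$ the function
\[
\tilde f=f+\sum_{i=1}^mG_i^{\xi_i}
\]
is admissible and satisfies $|V(\tilde f)|_*\le\sigma$.
\end{lemma}

\begin{proof}
Let $N_r$ be the closed $r$-neighbourhood of $\partial V(f)$. We claim that $|N_r|_*\to0$ as $r\to0$. Otherwise there are $c>0$, $r_k\to0$, points $x_k\to x$ and unit vectors $v_k\to v$ such that each set $\{s:x_k+sv_k\in N_{r_k}\}$ has measure at least $c$. These sets lie in a fixed bounded interval, so the set of $s$ belonging to infinitely many of them has measure at least $c$. For such $s$ we have $x+sv\in\partial V(f)$, which contradicts admissibility.

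Choose $r\le\sigma/8$ with $|N_r|_*\le\sigma/2$, and a grid $\Gamma^*\supset\Gamma$ whose cells have diameter at most $r$. Let $Q_1,\dots,Q_m$ be those cells of $\Gamma^*$ whose closures lie in $V(f)$. They cover $V(f)\setminus(N_r\cup\Gamma^*)$. Choose a multiple $q$ of $|x|^2$ so large that the Hessians of $q$ and $q+f$ are at least the identity.

Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta^{-1}(1)=[2,\infty)$. Let $\rho(x)$ be the product of $\zeta(\dist(x,\mathcal C)/\eta)$ over the circles $\mathcal C$ of $\Gamma^*$. This function is smooth when $2\eta$ is less than all the radii. Put $X_i=\{x\in Q_i:\dist(x,\Gamma^*)\ge\eta\}$ and
\[
G_i(x,\tau)=\chi_{Q_i}(x)\rho(x)\Big(\Psi_\eta\big(f(x),\tau+q(x)\big)-f(x)\Big).
\]
This is a profile which vanishes for $x\notin X_i$.

Write $\varphi_i(x)=\xi_i\cdot x+q(x)$. On $Q_i$ we have
\[
\tilde f=(1-\rho)f+\rho\,\Psi_\eta(f,\varphi_i)\in[0,1].
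\]
Since $0<f<1$ there, \eqref{eq,pure} shows that $V(\tilde f)=V(f)\setminus\bigcup_iP_i$, where $P_i$ is the compact set
\[
P_i=\{x\in Q_i:\ \dist(x,\Gamma^*)\ge2\eta,\ \nZ{\varphi_i(x)}\ge\eta,\ \nZ{\varphi_i(x)+f(x)}\ge\eta\}.
\]
At a point of $\partial P_i$ one of the three inequalities is an equality. Hence $\partial P_i$ lies in finitely many circles and finitely many level sets of strictly convex functions. Each of these meets a line in at most two points, so $\tilde f$ is admissible.

The $2\eta$-neighbourhood of $\Gamma^*$ meets every line in length at most $C\sqrt\eta$, where $C$ depends only on $\Gamma^*$. Applying Lemma \ref{lem,convex} to $\varphi_i$ and $\varphi_i+f$ on chords of $\D$, we get
\[
|V(\tilde f)|_*\le\sigma/2+(C+36m)\sqrt\eta .
\]
This bound does not depend on the $\xi_i$, and it is at most $\sigma$ for small $\eta$.
\end{proof}

\subsection{Cancellation on the marked screens}\label{sub,cancel}

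This subsection carries out one step of the construction. Fix an admissible $f$ and a marking $(\Gamma,\beta,\sigma)$, and take $Q_i$, $X_i$ and $G_i$ from Lemma \ref{lem,laminate}. Let $\theta_i\in B$ be the value of $\beta$ on $Q_i$. Fix $0<\delta\le\sigma/16$ such that distinct elements of $B$ are at least $4\delta$ apart. For a large frequency $\lambda$ put $J=\lceil\lambda^{1/4}\rceil$. The angles of the next marking will be taken from
\[
\A=\{\theta+\delta+j\delta/J:\ \theta\in B,\ 1\le j\le J\}\subset\Omega .
\]
For all $\theta\in B$ and all distinct $\gamma,\gamma'\in\A$,
\begin{equation}\label{eq,sep}
\delta\le|\theta-\gamma|\le1,\qquad|\gamma-\gamma'|\ge\delta/J .
\end{equation}
For $\gamma\in\A$ and $\varepsilon>0$ define the closed set
\[
T_\gamma(\varepsilon)=\big\{u\in\R:\ |u|\le\varepsilon\ \text{ and }\ \nZ{\lambda u\sin(\theta_i-\gamma)}\le\varepsilon\ \text{ for }1\le i\le m\big\}.
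\]
A translation by $u\omega^\perp(\gamma)$ with $u\in T_\gamma(\varepsilon)$ changes each phase $\lambda\omega(\theta_i)\cdot x$ by at most $\varepsilon$ modulo $1$. The next lemma selects one reference screen $(\gamma,b_\gamma)$ for each angle, so that its translates of this kind suffice to define a new marking.

\begin{lemma}\label{lem,cover}
Let $0<\varepsilon<1$. For all sufficiently large $\lambda$ there are numbers $b_\gamma$, $\gamma\in\A$, a grid $\Gamma'\supset\Gamma$, and a function $\beta':\D\setminus\Gamma'\to\A$ which is constant on cells, such that
\begin{equation}\label{eq,near}
\dist((\gamma,b_\gamma),\Sigma)\le2\delta,\qquad|\beta'-\beta|\le2\delta,
\end{equation}
and
\begin{equation}\label{eq,bohr}
x\cdot\omega^\perp(\gamma)-b_\gamma\in T_\gamma(\varepsilon)\quad\text{whenever }\beta'(x)=\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\Gamma'\supset\Gamma$ with cells of diameter at most $\lambda^{-2}$. Divide $[-1,1]\times[0,1)^m$ into $N=\lceil4/\varepsilon\rceil^{m+1}$ boxes with sides at most $\varepsilon/2$. The number $N$ does not depend on $\lambda$.

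Fix $\theta\in B$ and let $Y$ be a maximal $\lambda^{-2}$-separated subset of $\{x:\beta(x)=\theta\}$. It has at most $C\lambda^4$ points. We go through the $J$ angles $\gamma=\theta+\delta+j\delta/J$ in turn and assign them to points of $Y$. At the turn of $\gamma$, sort the points $y$ which have no angle yet according to the box containing
\[
\Big(y\cdot\omega^\perp(\gamma),\ \big(\lambda\,(y\cdot\omega^\perp(\gamma))\sin(\theta_i-\gamma)\bmod1\big)_{i=1}^m\Big).
\]
Assign $\gamma$ to all the points in a fullest box, and let $y_\gamma$ be one of them. If no points are left, let $y_\gamma$ be any point of $Y$. Put $b_\gamma=y_\gamma\cdot\omega^\perp(\gamma)$. Then $(\gamma,b_\gamma)=S(y_\gamma,\gamma)$ is within $2\delta$ of $S(y_\gamma,\theta)\in\Sigma$. Moreover $y\cdot\omega^\perp(\gamma)-b_\gamma\in T_\gamma(\varepsilon/2)$ for each $y$ to which $\gamma$ is assigned.

After $J$ turns at most $C\lambda^4(1-1/N)^J$ points remain. Since $J\ge\lambda^{1/4}$, this is less than $1$ for large $\lambda$, so every point of $Y$ has an angle.

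For each cell of $\Gamma'$ on which $\beta=\theta$, choose $y\in Y$ within distance $2\lambda^{-2}$ of every point of the cell, and let $\beta'$ on that cell be the angle of $y$. Then $|\beta'-\beta|\le2\delta$, and \eqref{eq,bohr} holds as soon as $2/\lambda\le\varepsilon/2$.
\end{proof}

\begin{lemma}\label{lem,step}
Let $f$ be admissible, let $(\Gamma,\beta,\sigma)$ be a marking and let $k\ge0$ be an integer. There are an admissible function $f'$, a grid $\Gamma'\supset\Gamma$ and a function $\beta'$ such that, for all sufficiently small $\sigma'>0$, the triple $(\Gamma',\beta',\sigma')$ is a marking and the following hold with $g=f'-f$.
\begin{enumerate}
\item[(a)] $g$ vanishes outside $V(f)\setminus\Gamma$, and $|V(f')|_*\le\sigma$.
\item[(b)] $|\beta'-\beta|\le\sigma/8$ on $\D\setminus\Gamma'$.
\item[(c)] If $\alpha\notin\Omega\setminus\Omega'$, then $\|R_\alpha g\|_{C^k}\le\sigma$.
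\item[(d)] If $|x|\le2$ and $S(x,\alpha)\in U'$, then $|D_\alpha g(x)|\le\sigma$.
\item[(e)] If $|x|\le2$, $S(x,\alpha)\notin U$ and $\alpha\notin\Omega\setminus\Omega'$, then
\[
|D_\alpha g(x)-\cot(\beta(x)-\alpha)\,g(x)|\le\sigma .
\]
\end{enumerate}
In (e) the cotangent is read as zero for $x\notin\D\setminus\Gamma$.
\end{lemma}

\begin{proof}
Let $C_1\ge1$ be an upper bound for all the functions $|\nabla_xG_i|+|\partial_\tau G_i|$. Apply Lemma \ref{lem,cover} with $\varepsilon=\sigma\delta/(4C_1)$. This gives $\Gamma'$, $\beta'$ and (b). Below, $\lambda$ is large, and implied constants are independent of $\lambda$, $x$, $\alpha$ and $\gamma$.

\emph{Step 1: definition of $f'$.} Put $\xi_i=\lambda\omega(\theta_i)$, $g_i=G_i^{\xi_i}$ and $F_i=\partial_\tau^{-1}G_i$. Independently of $\lambda$, fix $w_i\in C_c^\infty(Q_i)$ with $0\le w_i\le1$ and $w_i=1$ near $X_i$. For $\gamma\in\A$ let
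\[
p_\gamma(x)=(x\cdot\omega(\gamma))\,\omega(\gamma)+b_\gamma\,\omega^\perp(\gamma)
\]
be the orthogonal projection onto the reference screen. Define
\[
c_{i\gamma}=\frac{F_i^{\xi_i}\circ p_\gamma}{\lambda\sin(\theta_i-\gamma)},\qquad h_{i\gamma}=-c_{i\gamma}\ \omega^\perp(\gamma)\cdot\nabla w_i,
\]
and
\[
f'=\tilde f+h,\qquad\text{where}\quad\tilde f=f+\sum_ig_i,\quad h=\sum_i\sum_{\gamma\in\A}h_{i\gamma}.
\]
By \eqref{eq,sep} we have $h_{i\gamma}=O(\lambda^{-1})$. As $\A$ has $O(\lambda^{1/4})$ elements, $h=O(\lambda^{-3/4})$. The function $h$ is supported in $\bigcup_i(Q_i\setminus X_i)$. On this set $\tilde f=f$, and $f$ is bounded away from $0$ and $1$ because $\overline{Q_i}\subset V(f)$. So for large $\lambda$ we have $0\le f'\le1$ and $V(f')=V(\tilde f)$. Lemma \ref{lem,laminate} now shows that $f'$ is admissible and that (a) holds.

\emph{Step 2: transforms of the individual terms.} All the angles $\theta_i$ and $\gamma$ lie in $[-1/2,1/2]$. Their differences $z$ from $\alpha$ therefore satisfy $|z|\le3\pi/4$, and $|\sin z|$ is comparable to $|z|$. If $\dist(\alpha,B)\ge\delta$, Lemma \ref{lem,osc} gives
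\begin{equation}\label{eq,gi}
D_\alpha g_i=\cot(\theta_i-\alpha)g_i+O(\lambda^{-1}),\qquad\|R_\alpha g_i\|_{C^k}=O(\lambda^{-1}).
\end{equation}

Next, $h_{i\gamma}=\lambda^{-1}G^\xi$ with $\xi=\lambda\cos(\theta_i-\gamma)\,\omega(\gamma)$ and
\[
G(x,\tau)=-F_i\big(p_\gamma(x),\ \tau+\lambda b_\gamma\sin(\theta_i-\gamma)\big)\,\frac{\omega^\perp(\gamma)\cdot\nabla w_i(x)}{\sin(\theta_i-\gamma)} .
\]
This is a profile, and each of its derivatives is bounded independently of $\lambda$ and $\gamma$. Also $\lambda/2\le|\xi|\le\lambda$ by \eqref{eq,sep}. If $|\alpha-\gamma|\ge\delta/J$, then $|\xi\cdot\omega^\perp(\alpha)|\ge c\lambda^{3/4}$, and Lemma \ref{lem,osc} gives
\begin{equation}\label{eq,hoff}
D_\alpha h_{i\gamma}=O(\lambda^{-3/4}),\qquad\|R_\alpha h_{i\gamma}\|_{C^k}=O(\lambda^{-1}).
\end{equation}

For $\alpha=\gamma$ we can integrate exactly, because $c_{i\gamma}$ is constant in the direction $\omega^\perp(\gamma)$:
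\begin{equation}\label{eq,hexact}
H_\gamma h_{i\gamma}=-c_{i\gamma}w_i,\qquad R_\gamma h_{i\gamma}=0 .
\end{equation}
When the first identity is differentiated in the direction $\omega(\gamma)$, only the derivative of the phase produces a factor $\lambda$. Hence
\begin{equation}\label{eq,hon}
D_\gamma h_{i\gamma}=-\cot(\theta_i-\gamma)\,w_i\,(g_i\circ p_\gamma)+O(\lambda^{-1}).
\end{equation}

\emph{Step 3: summation.} Suppose that $\alpha\notin\Omega$ or $\alpha\in\A$. In both cases $\dist(\alpha,B)\ge\delta$, and $|\alpha-\gamma|\ge\delta/J$ for all $\gamma\in\A\setminus\{\alpha\}$. Put $e_\alpha=\sum_iD_\alpha h_{i\alpha}$ if $\alpha\in\A$, and $e_\alpha=0$ if $\alpha\notin\Omega$. By \eqref{eq,gi}--\eqref{eq,hexact} we have $\|R_\alpha g\|_{C^k}=O(\lambda^{-3/4})$ and
\begin{equation}\label{eq,sum}
D_\alpha g=\sum_i\cot(\theta_i-\alpha)g_i+e_\alpha+O(\lambda^{-1/2}).
\end{equation}
The sum over $i$ equals $\cot(\beta-\alpha)(g-h)$. So for large $\lambda$,
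\begin{equation}\label{eq,exact1}
\|R_\alpha g\|_{C^k}\le\sigma/2,\qquad|D_\alpha g-\cot(\beta-\alpha)g-e_\alpha|\le\sigma/2 .
\end{equation}

Suppose that $\gamma\in\A$ and $e_\gamma(x)\ne0$. By \eqref{eq,hexact} there is an $i$ such that $x\in Q_i$ and $c_{i\gamma}$ is not identically zero. The latter forces the screen $(\gamma,b_\gamma)$ to meet $Q_i$, so that $|x\cdot\omega^\perp(\gamma)-b_\gamma|\le\sigma/8$. Together with \eqref{eq,near} this shows that
\begin{equation}\label{eq,exact2}
e_\gamma(x)=0\quad\text{if }\dist(S(x,\gamma),\Sigma)>\sigma/4 .
\end{equation}

\emph{Step 4: the cancellation.} Suppose that $x\in\R^2$ and $S(x,\gamma)\in\Sigma'$. Then $\gamma\in\A$. By \eqref{eq,bohr} and the closedness of $T_\gamma(\varepsilon)$, we have $x-p_\gamma(x)=u\omega^\perp(\gamma)$ for some $u\in T_\gamma(\varepsilon)$. Since $\xi_i\cdot(x-p_\gamma(x))=\lambda u\sin(\theta_i-\gamma)$ and $G_i$ is $1$-periodic in $\tau$,
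\[
|g_i(x)-g_i(p_\gamma(x))|\le C_1\varepsilon\qquad\text{for every }i.
\]
We have $g_i=w_ig_i$, so \eqref{eq,hon} and \eqref{eq,sum} give
\[
D_\gamma g(x)=\sum_i\cot(\theta_i-\gamma)\,w_i(x)\big(g_i(x)-g_i(p_\gamma(x))\big)+O(\lambda^{-1/2}).
\]
The $w_i$ have disjoint supports and $|\cot(\theta_i-\gamma)|\le1/\delta$. The sum is therefore at most $C_1\varepsilon/\delta=\sigma/4$ in absolute value. For large $\lambda$ we conclude that
\begin{equation}\label{eq,exact3}
|D_\gamma g(x)|\le\sigma/2\quad\text{if }S(x,\gamma)\in\Sigma' .
\end{equation}

\emph{Step 5: choice of $\sigma'$.} Fix $\lambda$ so large that all of the above holds. Now $g$ is a fixed function in $C_c^\infty(\D)$. The map $\alpha\mapsto R_\alpha g\in C^k$ is continuous, and $D_\alpha g(x)$ is uniformly continuous in $(x,\alpha)$ for $|x|\le3$. The product $\cot(\beta(x)-\alpha)g(x)$ is Lipschitz in $\alpha$, uniformly in $x$, where $\dist(\alpha,\A)\le\delta/2$. We take $\sigma'\le\sigma/4$, so that $(\Gamma',\beta',\sigma')$ is a marking.

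For $\alpha\notin\Omega$, statements (c) and (e) are contained in \eqref{eq,exact1}. Let $\alpha\in\Omega'$, and choose $\gamma\in\A$ with $|\alpha-\gamma|<\sigma'$. If $|x|\le2$ and $S(x,\alpha)\notin U$, then \eqref{eq,screens} gives $\dist(S(x,\gamma),\Sigma)\ge\sigma-2\sigma'\ge\sigma/2$. Thus $e_\gamma(x)=0$ by \eqref{eq,exact2}. For small $\sigma'$, statements (c) and (e) now follow by continuity from \eqref{eq,exact1} at the angle $\gamma$.

Finally let $|x|\le2$ and $S(x,\alpha)\in U'$. Choose $(\gamma,b)\in\Sigma'$ within $\sigma'$ of $S(x,\alpha)$. By \eqref{eq,screens}, $|x\cdot\omega^\perp(\gamma)-b|\le3\sigma'$. Hence $x$ is within $3\sigma'$ of a point $x'$ with $S(x',\gamma)\in\Sigma'$. For small $\sigma'$, (d) follows from \eqref{eq,exact3} and uniform continuity.
\end{proof}

\subsection{Construction of the set}\label{sub,limit}

It remains to iterate Lemma \ref{lem,step} and pass to the limit. We state the limiting argument in $\R^d$ because it is used again in Section \ref{sec,higher}.

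\begin{lemma}\label{lem,limit}
Let $f_n:\R^d\to[0,1]$ be continuous. Suppose that $f_{n+1}=f_n$ outside $V(f_n)$ and that $|\overline{V(f_n)}|_*\to0$. Then
\[
E=\bigcup_n\big\{x\notin\overline{V(f_n)}:\ f_n(x)=1\big\}
\]
is open, $|\partial E|_*=0$, and $\chi_E=f_n$ outside $\overline{V(f_n)}$. In particular $\int_L|f_n-\chi_E|\dd\mathcal{H}^1\to0$ uniformly over all lines $L$.
\end{lemma}

\begin{proof}
The sets $V(f_n)$ decrease. On the open complement of $\overline{V(f_n)}$ the function $f_n$ is locally constant with values in $\{0,1\}$, and it agrees with all later functions of the sequence. Hence $E$ is open, $\chi_E=f_n$ on that complement, and $\partial E\subset\overline{V(f_n)}$ for every $n$. The last integral is at most $|\overline{V(f_n)}|_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm,main}]
After shrinking $O$ and dilating, we may assume that $O\subset\D$. Choose finitely many bump functions $\phi_j\in C_c^\infty(O)$ with values in $[0,1]$, such that each $\{\phi_j>0\}$ is an open disc and the sets $\{\phi_j=1\}$ are closed discs whose interiors cover $K$. Then $f_0=1-\prod_j(1-\phi_j)$ is admissible and equals $1$ near $K$. Take the initial marking $\Gamma_0=\partial\D$, $\beta_0=0$, $\sigma_0=1/2$.

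Given $f_n$ and $(\Gamma_n,\beta_n,\sigma_n)$, apply Lemma \ref{lem,step} with $k=n$ to obtain $f_{n+1}$ and $(\Gamma_{n+1},\beta_{n+1},\sigma_{n+1})$. We require in addition that
\begin{equation}\label{eq,sigma}
\sigma_{n+1}\le\sigma_n/4,\qquad\sigma_{n+1}\le(\#B_{n+1})^{-(n+1)} .
\end{equation}
Then $\sum_n\sigma_n\le1$. By (b) and \eqref{eq,screens},
\[
\overline{\Omega_{n+1}}\subset\Omega_n,\qquad U_{n+1}\subset U_n .
\]
By (a) and admissibility, Lemma \ref{lem,limit} applies. It gives an open set $E$ with $K\subset E\subset O$ and $|\partial E|_*=0$, such that $R^{a,b}_\alpha f_n\to R^{a,b}_\alpha\chi_E$ uniformly on $\R$.

A given angle $\alpha$ lies in $\Omega_n\setminus\Omega_{n+1}$ for at most one $n$. By (c), the sequence $R_\alpha f_n$ therefore converges in $C^k$ for every $k$. This proves (ii).

For (i), note that $R^{a,b}_\alpha=R^{-\infty,b}_\alpha-R^{-\infty,a}_\alpha$ and that all our functions are supported in $\D$. It is enough to treat $R_\alpha^{-\infty,b}\chi_E(t)$ for $|b|\le1$ and $|t|\le1$. In view of \eqref{eq,D}, we fix a screen $(\alpha,b)$ and must bound $|D_\alpha f_n(x)|$ uniformly over large $n$ and over the points $x$ of this screen with $|x|\le2$. There are two cases.

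First suppose that $(\alpha,b)\in U_n$ for every $n$. Then (d) applies at every step, and
\[
|D_\alpha f_n(x)|\le2\|\nabla f_0\|_\infty+1 .
\]

Otherwise we can choose $N$ such that $(\alpha,b)\notin U_N$ and $\alpha\notin\Omega_j\setminus\Omega_{j+1}$ for all $j\ge N$. Then (e) applies at every step $j\ge N$. Put $c_j=\cot(\beta_j(x)-\alpha)$ if $x\in\D\setminus\Gamma_j$, and $c_j=0$ otherwise. For $n>N$ we get
\begin{equation}\label{eq,abel}
\Big|D_\alpha f_n(x)-D_\alpha f_N(x)-\sum_{j=N}^{n-1}c_j\big(f_{j+1}(x)-f_j(x)\big)\Big|\le1 .
\end{equation}
The grids increase, so the indices $j\ge N$ with $x\in\D\setminus\Gamma_j$ form an initial segment, which may be empty or infinite. If it is not empty, then $|\beta_N(x)-\alpha|\ge\sigma_N$ by \eqref{eq,away}. By (b) and \eqref{eq,sigma}, the total variation of $\beta_j(x)$ along this segment is at most $\sigma_N/6$. On the interval of radius $\sigma_N/6$ about $\beta_N(x)$, the function $\cot(\cdot-\alpha)$ is bounded by $C/\sigma_N$ and its derivative by $C/\sigma_N^2$, with $C$ absolute. Allowing for one final jump to zero, we obtain
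\[
\sup_{j\ge N}|c_j|+\sum_{j\ge N}|c_{j+1}-c_j|\le C/\sigma_N .
\]
The sum in \eqref{eq,abel} equals
\[
c_{n-1}f_n(x)-c_Nf_N(x)-\sum_{j=N+1}^{n-1}(c_j-c_{j-1})f_j(x),
\]
and $0\le f_j\le1$. Therefore
\begin{equation}\label{eq,final}
|D_\alpha f_n(x)|\le2\|\nabla f_N\|_\infty+1+C/\sigma_N .
\end{equation}
This proves (i).

For (iii) let $Z=\{\pm\omega(\alpha):\alpha\in\bigcap_n\Omega_n\}$, which is compact. The set $\Omega_n$ is a union of at most $\sigma_n^{-1/n}$ intervals of length $2\sigma_n$, so $Z$ has Hausdorff dimension zero. A compact set of angles which misses $\bigcap_n\Omega_n=\bigcap_n\overline{\Omega_n}$ misses some $\Omega_N$. For these angles and all $b$ the second case holds with this same $N$, and \eqref{eq,final} is the required uniform bound.
\end{proof}

\section{Limits on the Regularity}\label{sec,limits}

We now show that Theorem \ref{thm,main} cannot be improved to $C^1$, and that its Lipschitz constants must be large for some directions. Both proofs build on the known principle that integer-valued functions with small mean oscillation, or in $H^{1/2}$, are constant \cite{Brezis}.

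For a disc or interval $\Delta$ write
\[
\osc_\Delta u=|\Delta|^{-2}\int_\Delta\int_\Delta|u(x)-u(y)|\dd x\dd y .
\]
We use the following form of the $L^\infty$ to BMO bound for singular integrals \cite[Chapter IV, \S4.1]{Stein}. If $T$ is a Fourier multiplier on $\R$ or $\R^2$ whose symbol is homogeneous of degree zero and smooth away from the origin, then
\begin{equation}\label{eq,bmo}
\osc_\Delta(Te)\le C_T\|e\|_\infty
\end{equation}
for all $\Delta$ and all bounded compactly supported $e$.

We call a disc $\Delta$ \emph{half-filled} if $|E\cap\Delta|=|\Delta|/2$. In that case $\osc_\Delta\chi_E=1/2$.

\begin{lemma}\label{lem,half}
Let $W$ be an open disc in which both a measurable set $E$ and its complement have positive measure. There is $c>0$ such that, for all small $r$, the disc $W$ contains at least $c/r$ disjoint half-filled open discs of radius $r$.
\end{lemma}

\begin{proof}
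By Fubini's theorem there are $v\ne0$ and a compact set $A\subset E\cap W$ of positive measure with $A+v\subset W\setminus E$. Let $a_r(x)$ be the proportion of the disc of radius $r$ about $x$ which lies in $E$. By the Lebesgue density theorem, for small $r$ the set of $x\in A$ with $a_r(x)>1/2>a_r(x+v)$ has measure at least $|A|/2$. Its orthogonal projection along $v$ has length bounded below, and so contains at least $c/r$ points which are $2r$-separated. Each of the corresponding segments $[x,x+v]$ contains a point at which the continuous function $a_r$ equals $1/2$. The discs about these points are disjoint. They lie in $W$ for small $r$, since the convex hull of $A\cup(A+v)$ is a compact subset of $W$.
\end{proof}

\subsection{Continuous differentiability}

\begin{theorem}\label{thm,C1}
Let $E\subset\R^2$ be measurable, with both $E$ and its complement of positive measure, and let $\omega_1,\omega_2\in\mathbb{S}^1$ be non-parallel. Then for some $j\in\{1,2\}$ and some real $a<b$, the function $R_{\omega_j}^{a,b}\chi_E$ does not agree almost everywhere with a $C^1$ function.
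\end{theorem}

A half-plane shows that one direction would not be enough.

\begin{proof}
Suppose otherwise and put $f=\chi_E$. Let $\partial^*E$ be the set of points all of whose neighbourhoods meet both $E$ and its complement in positive measure. This set is closed, and $f$ is almost everywhere constant on each connected open set which misses it. In particular it is not empty.

Fix $\varepsilon>0$ and $\omega\in\{\omega_1,\omega_2\}$. We claim that every bounded open set $W$ meeting $\partial^*E$ contains an open set $W'$ meeting $\partial^*E$ on which, in the sense of distributions,
\begin{equation}\label{eq,claim}
(\omega\cdot\nabla)^2f=(\omega\cdot\nabla)(\omega^\perp\cdot\nabla)e\qquad\text{for some $e$ with }\|e\|_{L^\infty(W')}\le\varepsilon .
\end{equation}
Use coordinates $x=t\omega+s\omega^\perp$, and choose $t_0$ such that $|t|<t_0$ on $W$. Let $u(\cdot,s)$ be the $C^1$ representative of $\int_0^sf(\cdot,s')\dd s'$. Then $|u(t,s)-u(t,s')|\le|s-s'|$ everywhere. Hence $u$ is jointly continuous, and $\partial_su=f$ as distributions.

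Say that $s$ is good for an interval $I$ if any two difference quotients of $u(\cdot,s)$ over subintervals of $\overline I$ differ by at most $\varepsilon$. This is a closed condition on $s$. Let $Y_n$ be the closed set of those $s$ which are good for all intervals $I\subset[-t_0,t_0]$ of length at most $1/n$. The sets $Y_n$ cover $\R$. Baire's theorem, applied to $\partial^*E\cap W$, gives an $n$ and an open square $W'=I\times I'\subset W$ of side at most $1/n$ which meets $\partial^*E$, such that $s\in Y_n$ for all $(t,s)\in\partial^*E\cap W'$.

Let $Y$ be the closure in $I'$ of the set of these $s$. Every point of $Y$ is good for $I$. If $s\in I'\setminus Y$, choose $s_0\in Y$ such that no point of $Y$ lies strictly between $s$ and $s_0$. The open rectangle over $I$ between these two heights misses $\partial^*E$, so $u(\cdot,s)-u(\cdot,s_0)$ is constant on $I$. Thus every $s\in I'$ is good for $I$. Let $c(s)$ be the difference quotient of $u(\cdot,s)$ over the whole of $\overline I$, which is continuous in $s$. Then $e=\partial_tu-c(s)$ is bounded by $\varepsilon$ on $W'$, and $\partial_t^2f=\partial_s\partial_t^2u=\partial_t\partial_se$. This proves \eqref{eq,claim}.

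Applying the claim for $\omega_1$ and then for $\omega_2$, we find one open set $W'$ meeting $\partial^*E$ on which \eqref{eq,claim} holds for both directions, with functions $e_1$ and $e_2$. Extend these by zero and put $v=T_1e_1+T_2e_2$, where $T_j$ has symbol
\[
\frac{(\xi\cdot\omega_j)(\xi\cdot\omega_j^\perp)}{(\xi\cdot\omega_1)^2+(\xi\cdot\omega_2)^2}.
\]
The elliptic operator $(\omega_1\cdot\nabla)^2+(\omega_2\cdot\nabla)^2$ annihilates $f-v$ on $W'$, so $f-v$ is smooth there. By Lemma \ref{lem,half}, some compact subset of $W'$ contains half-filled discs of every small radius $r$. For these discs \eqref{eq,bmo} gives $1/2\le C\varepsilon+O(r)$, where $C$ depends only on $\omega_1$ and $\omega_2$. Letting $r\to0$ gives a contradiction if $\varepsilon<1/(2C)$.
\end{proof}

\subsection{Size of the Lipschitz constants}

Let $\Lip_E(\omega)\in[0,\infty]$ be the $L^\infty$ norm of the distributional derivative of $R_\omega\chi_E$. It does not exceed the pointwise Lipschitz constant. It is lower semicontinuous in $\omega$, being the supremum of $\int_E\psi'(x\cdot\omega)\dd x$ over $\psi\in C_c^\infty(\R)$ with $\|\psi\|_1\le1$.

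\begin{theorem}\label{thm,L1}
If $E\subset\R^2$ is measurable and $0<|E|<\infty$, then
\[
\int_{\mathbb{S}^1}\Lip_E(\omega)\dd\omega=\infty .
\]
\end{theorem}

The exponent is optimal. For a polygon, $\Lip_E(\omega)$ is at most the sum of the absolute cotangents of the angles between $\omega$ and the normals to the sides, so $\Lip_E\in L^p$ for every $p<1$. In the proof, the directions with bounded Lipschitz constant are handled by a local version of the $H^{1/2}$ argument of \cite{AHL}.

\begin{proof}
Suppose that $\Lip_E\in L^1$. Put $f=\chi_E$ and $p_\omega=R_\omega f$, so that $\|p_\omega\|_1=|E|$. Choose a disc $W=\{|x|<t_0\}$ as in Lemma \ref{lem,half}. Let $\Lambda$ be the multiplier on $\R$ with symbol $|\tau|$. It is the composition of $\partial_t$ and the Hilbert transform, and its kernel off the diagonal is $-\pi^{-1}(t-t')^{-2}$. The Fourier slice theorem and polar coordinates give
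\begin{equation}\label{eq,inversion}
\int f\phi\dd x=\frac1{4\pi}\int_{\mathbb{S}^1}\int_\R p_\omega\,\Lambda R_\omega\phi\dd t\dd\omega,\qquad\phi\in C_c^\infty(W).
\end{equation}

Take an even $\zeta\in C_c^\infty(\R)$ which equals $1$ on $[-t_0-1,t_0+1]$. For $\omega$ with $\Lip_E(\omega)<\infty$ put
\[
k_\omega=\Lambda(\zeta p_\omega),\qquad l_\omega(t)=-\frac1\pi\int_\R\frac{(1-\zeta(t'))p_\omega(t')}{(t-t')^2}\dd t'\quad(|t|\le t_0).
\]
The functions $l_\omega$ are bounded and Lipschitz, uniformly in $\omega$. Since $\|p_\omega\|_\infty\le|E|+\Lip_E(\omega)$, the compactly supported function $(\zeta p_\omega)'$ is bounded by $C(1+\Lip_E(\omega))$. So for every interval $I$, by \eqref{eq,bmo},
\begin{equation}\label{eq,k}
\|k_\omega\|_2+\osc_Ik_\omega\le C(1+\Lip_E(\omega)).
\end{equation}
For $M>0$, \eqref{eq,inversion} now shows that $f=u_0+u_1+u_2$ almost everywhere on $W$, where
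\begin{gather*}
u_0(x)=\frac1{4\pi}\int_{\mathbb{S}^1}l_\omega(x\cdot\omega)\dd\omega,\\
u_1(x)=\frac1{4\pi}\int_{\{\Lip_E\le M\}}k_\omega(x\cdot\omega)\dd\omega,\qquad u_2(x)=\frac1{4\pi}\int_{\{\Lip_E>M\}}k_\omega(x\cdot\omega)\dd\omega .
\end{gather*}
The integrals converge in $L^1(W)$ by \eqref{eq,k}.

If a disc $\Delta$ projects onto the interval $I$, then the oscillation of $k_\omega(x\cdot\omega)$ over $\Delta$ is at most $(4/\pi)^2\osc_Ik_\omega$. By \eqref{eq,k} and the integrability of $\Lip_E$, we may fix $M$ such that $\osc_\Delta u_2\le1/4$ for every disc $\Delta\subset W$.

The computation which gave \eqref{eq,inversion} shows that the Fourier transform of $u_1$ at $\tau\omega$ is $\widehat{\zeta p_\omega}(\tau)$ if $\Lip_E(\omega)\le M$, and zero otherwise. These functions $\zeta p_\omega$ are bounded in $H^1(\R)$, so polar coordinates give $u_1\in H^{1/2}(\R^2)$. The square of the homogeneous $H^{1/2}(\R^2)$ norm of a function $u$ is a constant multiple of $\iint|u(x)-u(y)|^2|x-y|^{-3}\dd x\dd y$ \cite[Theorem 7.12]{LL}. Since $u_0$ is Lipschitz, $u=u_0+u_1$ satisfies
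\begin{equation}\label{eq,gagliardo}
\int_W\int_W\frac{|u(x)-u(y)|^2}{|x-y|^3}\dd x\dd y<\infty .
\end{equation}

On a half-filled disc $\Delta\subset W$ of radius $r$ we have $\osc_\Delta u\ge1/4$. By the Cauchy--Schwarz inequality, $\Delta\times\Delta$ contributes at least $\pi^2r/128$ to \eqref{eq,gagliardo}. By Lemma \ref{lem,half}, the contribution of $\{|x-y|\le2r\}$ is therefore bounded below as $r\to0$. This contradicts the dominated convergence theorem.
\end{proof}

\section{Higher Dimensions}\label{sec,higher}

As observed in \cite{AHL}, a ball in $\R^d$ with $d\ge3$ has Lipschitz hyperplane sections. They are not smooth, however, and its sections by lines still have square root singularities. The layers of subsection \ref{sub,layers} remove all of these singularities at once.

\begin{theorem}\label{thm,higher}
Let $d\ge2$ and $K\subset O\subset\R^d$, where $K$ is compact and non-empty and $O$ is open. There is a bounded open set $E$, with $K\subset E\subset O$ and $|\partial E|_*=0$, such that
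\[
x\mapsto\mathcal{H}^k\big(E\cap(x+\Pi)\big)
\]
is $C^\infty$ for every linear subspace $\Pi$ of every dimension $1\le k\le d-1$.
\end{theorem}

\begin{proof}
We may assume that $O$ lies in the unit ball. Take $f_1\in C_c^\infty(O)$ with values in $[0,1]$ and equal to $1$ near $K$. For a unit vector $v$ write $\mathcal{X}_vg(x)=\int_\R g(x+sv)\dd s$, and put
\[
z_n=(1,n^{-1},\dots,n^{-(d-1)}).
\]
For each $v$, the number $z_n\cdot v$ is a non-zero polynomial in $1/n$ of degree at most $d-1$. Hence $|z_n\cdot v|\ge n^{-d}$ for all but finitely many $n$.

Given $f_n$, choose a multiple $q_n$ of $|x|^2$ such that the Hessians of $q_n$ and $q_n+f_n$ are at least the identity. With $\eta_n=4^{-n}$, the function
\[
G_n(x,\tau)=\Psi_{\eta_n}\big(f_n(x),\tau+q_n(x)\big)-f_n(x)
\]
is a profile which vanishes for $x\notin V(f_n)$. Put $f_{n+1}=f_n+G_n^{\lambda_nz_n}$, which takes values in $[0,1]$. By \eqref{eq,full} we can choose $\lambda_n$ so large that
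\begin{equation}\label{eq,xray}
\|\mathcal{X}_v(f_{n+1}-f_n)\|_{C^n}\le2^{-n}\quad\text{whenever }|z_n\cdot v|\ge n^{-d}.
\end{equation}

Let $\varphi_n=\lambda_nz_n\cdot x+q_n$. By \eqref{eq,pure}, every point of $\overline{V(f_{n+1})}$ satisfies $\nZ{\varphi_n}\le\eta_n$ or $\nZ{\varphi_n+f_n}\le\eta_n$. Lemma \ref{lem,convex} gives $|\overline{V(f_{n+1})}|_*\le36\cdot2^{-n}$. Lemma \ref{lem,limit} then provides an open set $E$ with $K\subset E\subset O$ and $|\partial E|_*=0$, such that $\mathcal{X}_vf_n\to\mathcal{X}_v\chi_E$ uniformly. For each $v$ the estimate \eqref{eq,xray} holds for all large $n$, so $\mathcal{X}_v\chi_E$ is smooth. This is the case $k=1$.

For larger $k$ choose a unit vector $v\in\Pi$. By Fubini's theorem,
\[
\mathcal{H}^k\big(E\cap(x+\Pi)\big)=\int_{\Pi\cap v^\perp}\mathcal{X}_v\chi_E(x+y)\dd y .
\]
Since $E$ is bounded, we may differentiate under the integral any number of times.
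\end{proof}

\section{Conclusion}

Cs\"ornyei's question has a positive answer. The set can be taken bounded and open, arbitrarily close in measure to a given set, and with smooth Radon transform in every direction. Theorems \ref{thm,C1} and \ref{thm,L1} show that the truncated transforms of a non-trivial set cannot all be $C^1$, and that the Lipschitz constants cannot be integrable in the direction.

Two questions are not settled here. Our construction does not control the topology of the set, and we do not know whether a Jordan domain can satisfy part (i) of Theorem \ref{thm,main}. We also do not know whether, for $d\ge3$, there is a set in $\R^d$ of finite positive measure whose X-ray transform is Lipschitz in every direction after every truncation by hyperplanes perpendicular to the rays.

\end{document}
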